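\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\BS}[1]{\boldsymbol{#1}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}

\title{Sharp decay rates for inverse covariance operators of multivariate nonstationary time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the covariance operator of a multivariate nonstationary time series has spectrum in $[\lambda,\Lambda]$ and that its blocks at lag $n$ have norm at most $Kn^{-\kappa}$. We determine the worst possible decay of the inverse covariance for every $\kappa>0$. For $\kappa>1$ we give upper and lower bounds that match uniformly in the lag and in $K/\lambda$. They show that the optimal constant in front of $n^{-\kappa}$ has order $\lambda^{-1}(K/\lambda)^{\kappa/\min(\kappa-1,2)}$, with a logarithmic factor at $\kappa=3$. For covariance operators this improves the best known norm-controlled inversion bound when $\kappa\ge2$, and it proves that bound optimal when $\kappa<2$. For $\kappa=1$ the decay is polynomial, with an exponent strictly below one which we characterise by a linear programme. For $1/2<\kappa<1$ it is an explicit power of $\log n$, and for $\kappa\le1/2$ there is no decay. The upper bounds do not depend on the dimension of the series, and the lower bounds are attained by univariate series. A sharp Baxter-type inequality follows.
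\end{abstract}

\section{Introduction}

Partial covariances, autoregressive coefficients and conditional independence graphs of a time series are all read off the inverse of its covariance. Under stationarity this inverse can be studied one frequency at a time. Without stationarity one must work with an infinite matrix, and a basic question is how much of the decay of the covariances survives inversion.

Let $\{X_t;t\in\Z\}$ be a $p$-dimensional time series, let $\BS C=(C_{t,\tau})$ with $C_{t,\tau}=\operatorname{Cov}[X_t,X_\tau]$, and let $\BS D=\BS C^{-1}$. Suppose that the spectrum of $\BS C$ lies in $[\lambda,\Lambda]$ and that $\|C_{t,\tau}\|\le Kn^{-\kappa}$ at lag $n=|t-\tau|\geq1$. For $\kappa>1$, \citet[Theorem 2.1]{KS} prove that $\|D_{t,\tau}\|=O((\log n/n)^{\kappa-1})$ with a constant free of $p$, and they ask whether this rate can be improved. As far as the power of $n$ is concerned, the answer is contained in the literature on inverse-closed matrix algebras. The rate $n^{-\kappa}$ was obtained by \citet{Jaf} for scalar entries, and it also holds for operator-valued entries \citep{Bas,KB}. We claim no novelty for that rate.

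Two questions remain. The first concerns the constant, which decides at what lag the decay begins and which matters whenever the series is close to collinear. Bounds that are polynomial in $\mu=K/\lambda$ are given by \citet{GK}, \citet{SS}, \citet{FSS} and, for operator-valued entries, \citet{Merz}. The best that we know is Theorem 5.1 of \citet{SS}. For an invertible scalar matrix whose entries are at most $K(1+n)^{-\kappa}$ and whose inverse has norm at most $1/\lambda$, it bounds the entries of the inverse by
\begin{equation}\label{eq:SS}
c_\kappa\,\lambda^{-1}\mu^{\kappa/\min(\kappa-1,1)}\,(1+n)^{-\kappa},
\end{equation}
with an extra factor $\log^2(1+\mu)$ when $\kappa=2$. The second question concerns the range of $\kappa$. All of these results need $\kappa>1$, although $\BS D$ is well defined without this condition. We answer both questions for covariance operators. Writing $W(n)$ for the largest possible value of $\|D_{t,t+n}\|$, the orders are as follows.
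\begin{center}
\begin{tabular}{c|c|c|c}
$\kappa>1$ & $\kappa=1$ & $1/2<\kappa<1$ & $0<\kappa\le1/2$\\ \hline
$n^{-\kappa}$, with sharp constant & $n^{-2\beta_*+o(1)}$, $\ 0<2\beta_*<1$ & $(\log n)^{-\alpha}$ & no decay
\end{tabular}
\end{center}

In Section \ref{sec:sum} we treat $\kappa>1$. We identify a correlation length $L$ and describe $W(n)$ at every lag in terms of $L$. The exponent $\kappa/\min(\kappa-1,1)$ in \eqref{eq:SS} is replaced by $\kappa/\min(\kappa-1,2)$, which is optimal. We then deduce sharp bounds for the autoregressive coefficients. In Section \ref{sec:nonsum} we treat $\kappa\le1$ and determine the exponents $\beta_*$ and $\alpha$, which depend on the spectrum of $\BS C$. All proofs are in the Appendix.

\section{Rate of decay for summable covariances}\label{sec:sum}

\subsection{Notation and assumptions}

Operators act on the space $\ell_{2,p}$ of square summable sequences $(x_t)_{t\in\Z}$ in $\R^p$. We write $\|\cdot\|$ for the Euclidean norm and for the operator norms it induces, and we set $v(j)=\max(1,|j|)$. Fix $\kappa>0$, $K>0$ and $0<\lambda<\Lambda<\infty$.

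\begin{assumption}\label{ass}
\begin{itemize}
\item[(i)] $\BS C$ is symmetric and $\lambda\BS I\le\BS C\le\Lambda\BS I$.
\item[(ii)] $\|C_{t,\tau}\|\le K|t-\tau|^{-\kappa}$ for all $t\ne\tau$.
\end{itemize}
\end{assumption}

Every such operator is the covariance of a Gaussian time series. For $n\ge1$ define
\[
W(n)=\sup\{\|D_{0,n}\|:\ p\ge1,\ \BS C\text{ satisfies Assumption \ref{ass}}\}.
\]
By translation, $\|D_{t,\tau}\|\le W(|t-\tau|)$ for $t\neq\tau$. A principal submatrix of $\BS C$, completed by $\lambda\BS I$ on the remaining time points, again satisfies Assumption \ref{ass}. Hence $W$ also bounds the inverses of all one-sided and finite sections of $\BS C$.

The letter $c$ denotes a positive constant that depends on $\kappa$ only, and $\cK$ one that may also depend on $K,\lambda,\Lambda$. Both may change from line to line.

\subsection{The inverse covariance}

Let $\kappa>1$ and $\mu=K/\lambda$. For $x\ge1$ put
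\[
\psi(x)=\begin{cases}x^{1-\kappa},&1<\kappa<3,\\ x^{-2}(1+\log x),&\kappa=3,\\ x^{-2},&\kappa>3.\end{cases}
\]
For $\mu\ge1$ the \emph{correlation length} $L\geq1$ is the solution of $\mu\psi(L)=1$. In the three cases $L=\mu^{1/(\kappa-1)}$, $L\asymp(\mu\log(e\mu))^{1/2}$ and $L=\mu^{1/2}$.

\begin{theorem}\label{thm:main}
Let $\kappa>1$. There is a constant $c$, depending on $\kappa$ only, such that for all $n\ge1$ and $\mu\ge1$
\begin{equation}\label{eq:up}
W(n)\le\frac c\lambda\min\Big\{1,\ e^{-n/(cL)}+\frac{\mu L}{n^\kappa}\Big\}.
\end{equation}
If $\Lambda-\lambda\ge K$, then also
\begin{equation}\label{eq:low}
W(n)\ge\frac1{c\lambda}\min\Big\{1,\ e^{-cn/L}+\frac{\mu L}{n^\kappa}\Big\}.
\end{equation}
For $\mu<1$ both bounds hold with the minimum replaced by $\mu n^{-\kappa}$. For all values of the parameters, $W(n)\ge\min(K,\lambda,\Lambda-\lambda)\,n^{-\kappa}/(4\lambda^2)$.
\end{theorem}
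\begin{proof}
For the upper bound we band $\BS C$ at width of order $L$ and sum the remainder over blocks of that length. The lower bound rests on Lemma \ref{lem:island}, which ties a single time point to a window of length of order $L$. See Appendix \ref{app:sum}.
\end{proof}

The bound \eqref{eq:up} does not involve $\Lambda$. For $\kappa<3$ the exponential term is redundant and the minimum has order $\min\{1,(L/n)^\kappa\}$. For $\kappa\ge3$ and large $\mu$ there is an intermediate range of lags in which the decay is exponential. Since $\mu L\le L^\kappa$, the supremum of $n^\kappa W(n)$ is reached, up to a constant, at $n\asymp L$. This gives the following corollary.

\begin{corollary}[The optimal constant]\label{cor}
If $\kappa>1$, $\mu\ge1$ and $\Lambda-\lambda\ge K$, then, up to factors depending on $\kappa$ only,
\[
\sup_{n\ge1}n^\kappa W(n)\asymp\frac{L^\kappa}{\lambda}\asymp\frac1\lambda\times
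\begin{cases}\mu^{\kappa/(\kappa-1)},&1<\kappa<3,\\ (\mu\log(e\mu))^{3/2},&\kappa=3,\\ \mu^{\kappa/2},&\kappa>3.\end{cases}
\]
\end{corollary}

We now compare this with \eqref{eq:SS}, bearing in mind that \citet{SS} allow nonsymmetric matrices and general graphs. For $\kappa>2$ our power of $\mu$ is strictly smaller, and for $\kappa>3$ it is half of theirs. For $\kappa=2$ the logarithm disappears. For $1<\kappa<2$ the powers agree, and our univariate examples with $\Lambda=\lambda+K$ show that \eqref{eq:SS} cannot be improved. The condition $\Lambda-\lambda\ge K$ is natural because every off-diagonal block has norm at most $(\Lambda-\lambda)/2$. When $K$ is much larger than $\Lambda-\lambda$, the order $n^{-\kappa}$ is still exact, but we do not claim that the constant in \eqref{eq:up} is.

\begin{remark}[Stationarity does not help]\label{rem:stat}
The function $W$ is unchanged if the supremum is restricted to stationary multivariate series. Indeed, the inverses of the finite sections of $\BS C$ converge entrywise to $\BS D$. Repeating a finite section along the diagonal, we may therefore assume that $\BS C$ has some period $P$. Let $\widetilde C_{t,\tau}$ be the $P\times P$ array of blocks whose $(b,b')$ entry is $C_{b,b+\tau-t}$ if $b'\equiv b+\tau-t\pmod P$, and zero otherwise. Then $\widetilde{\BS C}$ is block Toeplitz. After a permutation of the components at each time point it is the direct sum of $P$ translates of $\BS C$. So it satisfies Assumption \ref{ass}, and $\|\widetilde D_{0,n}\|=\max_b\|D_{b,b+n}\|$. Thus the lower bounds of this paper also hold for stationary series of large dimension.
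\end{remark}

\subsection{Autoregressive coefficients and Baxter's inequality}

Let $\Phi_{T,j}$ and $\Phi_{T,d,j}$ be the coefficients of $X_{T-j}$ in the linear projections of $X_T$ onto its infinite past and onto $X_{T-1},\dots,X_{T-d}$, respectively.

\begin{theorem}[Baxter-type inequality]\label{thm:baxter}
Suppose that Assumption \ref{ass} holds with $\kappa>1$. Then for all $T$
\[
\|\Phi_{T,j}\|\le\cK j^{-\kappa}\quad(j\ge1),\qquad
\|\Phi_{T,d,j}-\Phi_{T,j}\|\le\cK d^{-\kappa}(d+1-j)^{1-\kappa}\quad(1\le j\le d).
\]
Both orders are attained, for all $j$ and $d$, by a stationary univariate series.
\end{theorem}
\begin{proof}
See Appendix \ref{app:baxter}.
\end{proof}

Hence $\sum_{j\le d}\|\Phi_{T,d,j}-\Phi_{T,j}\|$ is $O(d^{-\kappa})$ for $\kappa>2$, $O(d^{-2}\log d)$ for $\kappa=2$, and $O(d^{2-2\kappa})$ for $1<\kappa<2$. \citet[Theorem 2.2]{KS} obtain $O((\log d/d)^{\kappa-3/2})$ for $\kappa>5/2$; see also \citet{DZ} for univariate series. Theorem \ref{thm:baxter} uses only the rate $n^{-\kappa}$ with a uniform constant, so it could also be derived from the operator-valued results cited in the introduction.

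\section{Rate of decay for non-summable covariances}\label{sec:nonsum}

When $\kappa\le1$, Assumption \ref{ass}(ii) no longer controls the row sums of $\BS C$. A single time point can then be linked strongly to a very large set of distant time points in a few steps, and the upper spectral bound $\Lambda$ enters the rate.

\subsection{The critical case}

For $\kappa=1$ the problem becomes translation invariant on a logarithmic time scale. On that scale the bound $1/|t-\tau|$ turns into the two kernels
\[
w_+(y)=\frac1{2\sinh(|y|/2)},\qquad w_-(y)=\frac1{2\cosh(y/2)}.
\]
Write $\hat k(\xi)=\int k(y)\cos(\xi y)\,dy$. Call $(a,k_+,k_-)$ \emph{admissible} if $a\in\R$, the functions $k_\pm$ are even, bounded, measurable and compactly supported, and
\[
|k_\pm|\le Kw_\pm,\qquad \lambda\le a+\hat k_+(\xi)\pm\hat k_-(\xi)\le\Lambda\quad\text{for all }\xi\in\R\text{ and both signs}.
\]
We call $a+\hat k_+\pm\hat k_-$ the symbols of the triple. For $0\le\beta<1/2$ consider the linear programme
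\begin{equation}\label{eq:V}
V(\beta)=\inf\Big\{a+\int(k_++k_-)(y)\cosh(\beta y)\,dy:\ (a,k_+,k_-)\text{ admissible}\Big\}.
\end{equation}

\begin{theorem}\label{thm:crit}
Let $\kappa=1$. The function $V$ is concave and has exactly one zero $\beta_*\in(0,1/2)$, and
\[
\lim_{n\to\infty}\frac{\log W(n)}{\log n}=-2\beta_*.
\]
As $\Lambda\to\infty$, $\beta_*$ decreases to the positive solution of $\Psi(\beta)=\lambda/K$, where
\[
\Psi(\beta)=\int(w_++w_-)(y)\,(\cosh(\beta y)-1)\,dy.
\]
\end{theorem}
\begin{proof}
See Appendix \ref{app:crit}.
\end{proof}

Since $2\beta_*<1$, the rate $1/n$ is not inherited by $\BS D$, however small $K$ may be. We have no closed form for $\beta_*$ at finite $\Lambda$, and we do not determine the factor $n^{o(1)}$.

\subsection{Slower decay}

Let $\rho=(\sqrt\Lambda-\sqrt\lambda)/(\sqrt\Lambda+\sqrt\lambda)$ be the geometric rate that \citet{DMS} obtain for the inverse of a tridiagonal matrix.

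\begin{theorem}\label{thm:slow}
\begin{itemize}
\item[(i)] If $1/2<\kappa<1$, then for all $n\ge2$
\[
\cK^{-1}(\log n)^{-\alpha}\le W(n)\le\cK(\log n)^{-\alpha},\qquad\text{where }\ \alpha=\frac{2\log\rho}{\log(2\kappa-1)}.
\]
\item[(ii)] If $0<\kappa\le1/2$, then for all $n\ge1$
\[
0\le W(n)-\tfrac12\big(\lambda^{-1/2}-\Lambda^{-1/2}\big)^2\le\frac{K}{\lambda\Lambda}\,n^{-\kappa}.
\]
\end{itemize}
\end{theorem}
\begin{proof}
In (i) the operator is almost block tridiagonal with respect to shells whose radii grow doubly exponentially. See Appendix \ref{app:slow}.
\end{proof}

Together, the three theorems on $W$ show that $\BS D$ inherits the decay rate of $\BS C$ if and only if $\kappa>1$, and that it has some uniform decay if and only if $\kappa>1/2$.

\appendix

\section{Notation and background}

Appendix \ref{app:sum} contains the proofs for Section \ref{sec:sum}, and Appendix \ref{app:nonsum} those for Section \ref{sec:nonsum}. Several techniques are borrowed. Conjugation by an exponential weight is due to \citet{CT}. A Neumann series on a coarse scale is used by \citet{SS}, and polynomial approximation by \citet{DMS}. Lemma \ref{lem:island} uses effective resistance estimates of the kind found in \citet{LP}. Spreading a vector over sets of growing size resembles the state transfer protocols of \citet{Tran}.

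We write $\BS A_{U,U'}$ for the submatrix with rows in $U$ and columns in $U'$. Given a partition $(U_i)$ of $\Z$, we write $\BS A_{[i,k]}=\BS A_{U_i,U_k}$. We use the bound $\|\BS A\|^2\le\sum_{s,u}\|A_{s,u}\|^2$ and, for symmetric $\BS A$, the Schur test $\|\BS A\|\le\sup_i\sum_k\|\BS A_{[i,k]}\|$. If $\Omega$ is the complement of $U$, then
\begin{equation}\label{eq:schur}
\BS D_{U,U}=\BS S^{-1},\qquad \BS S=\BS C_{U,U}-\BS C_{U,\Omega}\BS C_{\Omega,\Omega}^{-1}\BS C_{\Omega,U},\qquad\lambda\BS I\le\BS S\le\Lambda\BS I.
\end{equation}

\begin{lemma}\label{lem:lump}
Let $\BS J$ be a finite symmetric matrix with spectrum in $[\lambda,\Lambda]$, and let $f_i\in\ell_{2,1}$ be unit vectors with disjoint supports $B_i$. Put $C_{s,s}=J_{i,i}$ for $s\in B_i$, and $C_{s,s}=\lambda$ for $s\notin\bigcup_iB_i$. Put $C_{s,u}=J_{i,j}f_i(s)f_j(u)$ for $s\in B_i$, $u\in B_j$, $i\ne j$, and let all other entries be zero. Then $\BS C$ satisfies Assumption \ref{ass}(i), and $\langle f_i,\BS Df_j\rangle=(\BS J^{-1})_{i,j}$.
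\end{lemma}
\begin{proof}
We have $\BS Cf_j=\sum_iJ_{i,j}f_i$. On vectors supported in $B_i$ and orthogonal to $f_i$, the operator acts as multiplication by $J_{i,i}\in[\lambda,\Lambda]$. Outside $\bigcup_iB_i$ it acts as $\lambda$.
\end{proof}

\section{Proofs of results in Section \ref{sec:sum}}\label{app:sum}

Let $\gamma=\min(\kappa-1,1)$. For $x,A\ge1$ we have
\begin{equation}\label{eq:psi}
\sum_{r\ge1}r^{-\kappa}\min(1,r^2/x^2)\le c\psi(x),\qquad x^{1-\kappa}\le\psi(x),\qquad\psi(Ax)\le A^{-\gamma}\psi(x).
\end{equation}
Splitting the sum according to which of $i,k$ is nearer to $j$ also gives
\begin{equation}\label{eq:conv}
\sum_{j\in\Z}v(i-j)^{-\kappa}v(j-k)^{-\kappa}\le c\,v(i-k)^{-\kappa}.
\end{equation}

\subsection{The upper bound in Theorem \ref{thm:main}}

Let $\mu\ge1$ and $M=\lceil AL\rceil$, where $A\geq1$ will be chosen large, depending on $\kappa$ only. By \eqref{eq:psi}, $K\psi(M)\le A^{-\gamma}\lambda$. Write $\BS C=\BS B+\BS F$, where $\BS B$ keeps the blocks with $|t-\tau|\le M$. The Schur test gives $\|\BS F\|\le cK\psi(M)\le\lambda/2$, so $\BS B\ge(\lambda/2)\BS I$. Let $\BS G=\BS B^{-1}$ and $U_i=(iM,(i+1)M]\cap\Z$.

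Fix $i,k$ and put $\varphi_t=\min\{\operatorname{dist}(t,U_k)/M,|i-k|\}$. The symmetric part of $e^\varphi\BS Be^{-\varphi}$ has blocks $\cosh(\varphi_t-\varphi_\tau)B_{t,\tau}$. It therefore differs from $\BS B$ by an operator of norm at most
\[
2K\sum_{r\le M}r^{-\kappa}(\cosh(r/M)-1)\le cK\psi(M)\le\lambda/4.
\]
Hence $\langle x,e^\varphi\BS Be^{-\varphi}x\rangle\ge\lambda\|x\|^2/4$, and so $\|e^\varphi\BS Ge^{-\varphi}\|\le4/\lambda$. Since $\varphi=0$ on $U_k$ and $\varphi\ge|i-k|-1$ on $U_i$,
\[
\|\BS G_{[i,k]}\|\le4\lambda^{-1}e^{1-|i-k|}\le c\lambda^{-1}v(i-k)^{-\kappa}.
\]

The nonzero blocks of $\BS F_{[i,k]}$ have lag at least $Mv(i-k)/2$. Thus $\|\BS F_{[i,k]}\|\le c\lambda\delta\,v(i-k)^{-\kappa}$, where $\delta=\mu M^{1-\kappa}\le A^{-\gamma}$. By \eqref{eq:conv}, the $m$th term of $\BS D=\sum_{m\ge0}(-\BS G\BS F)^m\BS G$ has $[i,k]$ block of norm at most $c\lambda^{-1}(c\delta)^mv(i-k)^{-\kappa}$. For large $A$ the series converges and
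\[
\|\BS D_{[i,k]}\|\le c\lambda^{-1}\big(e^{-|i-k|}+\delta\,v(i-k)^{-\kappa}\big).
\]
If $0\in U_i$ and $n\in U_k$, then $n\le(|i-k|+1)M\le2v(i-k)M$. As $M\le2AL$ and $\|\BS D\|\le1/\lambda$, this proves \eqref{eq:up}.

If $\mu$ is below a small constant $\mu_0(\kappa)$, use the same series with $U_i=\{i\}$ and with $\BS B$ the block diagonal part of $\BS C$. The term $m=0$ vanishes off the diagonal, and we get $W(n)\le c\lambda^{-1}\mu n^{-\kappa}$. If $\mu_0\le\mu<1$, increase $K$ to $\lambda$ and apply \eqref{eq:up}. \qed

\subsection{The lower bound in Theorem \ref{thm:main}}

\begin{lemma}\label{lem:island}
There is $c_0=c_0(\kappa)\in(0,1)$ with the following property. If $\mu\geq1$ and $1\le\ell\le c_0L$, there is a symmetric $\ell\times\ell$ matrix $H$ with $0\le H\le(K/2)I$ and $-K|s-t|^{-\kappa}\le H_{s,t}\le0$ for $s\ne t$, such that $G=(2\lambda I+H)^{-1}$ has nonnegative entries and
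\[
\sum_sG_{s,1}\ge\frac{\sqrt\ell}{c\lambda},\qquad\text{and, if }\kappa\ge3,\qquad G_{\ell,1}\ge\frac1{c\lambda}.
\]
\end{lemma}
\begin{proof}
Let $K_0=K/(8\sum_{r\geq1}r^{-\kappa})$. We will choose masses $m_s>0$ with $m_1=1$, and symmetric weights $0\le\omega_{s,t}\le K_0|s-t|^{-\kappa}\min(m_s,m_t)$. Define $H$ by
\[
\langle x,Hx\rangle=\cE(f):=\sum_{s<t}\omega_{s,t}(f_s-f_t)^2,\qquad f_s=x_s/\sqrt{m_s}.
\]
Then $H_{s,t}=-\omega_{s,t}/\sqrt{m_sm_t}$ for $s\neq t$, and $\cE(f)\le2\sum_sf_s^2\sum_t\omega_{s,t}\le K\|x\|^2/2$. So $H$ has the stated properties. The matrix $(K/2)I-H$ has nonnegative entries and norm at most $K/2$. Expanding $G$ in its powers shows that $G$ has nonnegative entries.

From now on let $f_s=G_{s,1}/\sqrt{m_s}$. This is the unique solution of
\begin{equation}\label{eq:net}
2\lambda m_sf_s+\sum_t\omega_{s,t}(f_s-f_t)=1_{\{s=1\}}.
\end{equation}
Let $m=\sum_sm_s$. Summing \eqref{eq:net} shows that the weighted mean of $f$ is $\bar f=1/(2\lambda m)$. Multiplying \eqref{eq:net} by $f_s$ and summing gives
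\[
\cE(f)=f_1-2\lambda\sum_sm_sf_s^2\le f_1-\bar f\le\osc f,\qquad\text{where }\osc f=\max f-\min f.
\]
We will arrange that
\begin{equation}\label{eq:osc}
m\le c,\qquad\sum_s\sqrt{m_s}\ge\sqrt\ell/2,\qquad(\osc f)^2\le\frac{c\,\cE(f)}{K\psi(\ell)}.
\end{equation}
Then $\osc f\le c/(K\psi(\ell))\le c\,c_0^\gamma/\lambda$ by \eqref{eq:psi}. For small $c_0$ this is at most $\bar f/2$. Hence $G_{s,1}\ge\sqrt{m_s}/(c\lambda)$ for all $s$, which proves the lemma provided that $m_\ell=1$ when $\kappa\ge3$.

\emph{The case $\kappa\ge3$.} Take $m_1=m_\ell=1$, $m_s=1/\ell$ otherwise, and $\omega_{s,t}=K_0|s-t|^{-\kappa}/\ell$. The first two conditions in \eqref{eq:osc} are clear. With $E_r=\sum_u(f_{u+r}-f_u)^2$ we have $\cE(f)=(K_0/\ell)\sum_rr^{-\kappa}E_r$. We claim that, for $1\leq r\le\sqrt\ell$ and $s<t$,
\[
(f_t-f_s)^2\le3\ell r^{-2}E_r+6rE_1.
\]
If $t-s<r$, this follows from the Cauchy--Schwarz inequality. Otherwise fix $0\le j<r$. Go from $s$ to $s+j$ by unit steps, continue by steps of length $r$, and finish with fewer than $r$ unit steps. The first and last increments of $f$ have squares at most $rE_1$. The middle one has square at most $(\ell/r)\sum_{u\equiv s+j\,(\mathrm{mod}\ r)}(f_{u+r}-f_u)^2$. Averaging over $j$ proves the claim.

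Multiply the claim by $r^{2-\kappa}$ and sum over $r\le\sqrt\ell$. Since $r^{3-\kappa}\le1$,
\[
(\osc f)^2\sum_{r\le\sqrt\ell}r^{2-\kappa}\le9\ell\sum_rr^{-\kappa}E_r=9\ell^2\cE(f)/K_0.
\]
The sum on the left is at least $\ell^2\psi(\ell)/3$, and \eqref{eq:osc} follows.

\emph{The case $1<\kappa<3$.} Let $J$ be the largest integer with $2^{J+1}-1\le\ell$. We construct $H$ on the first $2^{J+1}-1$ indices and pad it with zeros. Put $\nu=(\kappa-1)/2\in(0,1)$, $B_k=[2^k,2^{k+1})\cap\Z$ and $y_k=2^{-k-\nu(J-k)}$ for $0\le k\le J$. The $y_k$ decrease and $y_0\le1$. Take $m_s=y_k$ on $B_k$ for $k\ge1$. Take $\omega_{s,t}=K_02^{-\kappa(k+2)}y_{k+1}$ for $s\in B_k$ and $t\in B_{k+1}$, and let the weights of all other pairs be zero. Then $m\le1+\sum_k2^{-\nu(J-k)}\le c$, and $B_J$ contributes $2^{J/2}\ge\sqrt\ell/2$ to $\sum_s\sqrt{m_s}$.

By uniqueness in \eqref{eq:net}, $f$ is constant on each $B_k$, with value $F_k$ say. Therefore
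\[
\cE(f)\ge c^{-1}K\sum_{k<J}2^{-\nu(J+k)}(F_{k+1}-F_k)^2.
\]
By the Cauchy--Schwarz inequality, $(\osc f)^2\le c\,2^{2\nu J}\cE(f)/K\le c\,\ell^{\kappa-1}\cE(f)/K$. This is \eqref{eq:osc}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:main}]
Let $\eps=\min(K,\lambda,\Lambda-\lambda)n^{-\kappa}/2$. Take $C_{0,0}=C_{n,n}=\lambda+\eps$ and $C_{0,n}=C_{n,0}=-\eps$, and complete by $\lambda\BS I$. Then $D_{0,n}=\eps/(\lambda(\lambda+2\eps))\ge\eps/(2\lambda^2)$. This proves the last assertion of the theorem. It also proves the other lower bounds when $\mu$ is below any constant depending on $\kappa$. We may therefore assume that $\mu\ge4$ and $\ell_0:=\lfloor c_0L\rfloor\ge1$.

Take finitely many disjoint intervals of length at most $\ell_0$. Place on each the matrix from Lemma \ref{lem:island}, possibly with its indices reversed, and call the direct sum $\BS H$. Let $\BS E$ be symmetric with $\|\BS E\|\le\lambda$ and $0\le E_{s,t}\le K|s-t|^{-\kappa}$, and suppose that it only links different intervals. Then $\BS C=2\lambda\BS I+\BS H-\BS E$ satisfies Assumption \ref{ass}, because $3\lambda+K/2\le\lambda+K\le\Lambda$. With $\BS G=(2\lambda\BS I+\BS H)^{-1}$ we have $\BS D=\sum_{j\ge0}(\BS G\BS E)^j\BS G$, and every term has nonnegative entries. We make two choices.

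First let $\kappa\ge3$. Cut $\{0,\dots,n\}$ into $k\le1+n/\ell_0$ consecutive intervals. Put $E_{s,t}=\lambda/2$ when $s$ and $t$ are neighbours in different intervals, and zero otherwise. The term $j=k-1$ gives
\begin{equation}\label{eq:exp}
D_{0,n}\ge(c\lambda)^{-k}(\lambda/2)^{k-1}\ge(c\lambda)^{-1}e^{-cn/L}.
\end{equation}

Next let $\kappa>1$ be arbitrary, and let $\ell=\min(\ell_0,\lceil n/2\rceil)$. Use the two intervals $[0,\ell-1]$ and $[n-\ell+1,n]$, reversing the second. Let all entries of $\BS E$ between them equal $\min(Kn^{-\kappa},\lambda/\ell)$. The term $j=1$ gives
\begin{equation}\label{eq:tail}
D_{0,n}\ge\min(Kn^{-\kappa},\lambda/\ell)\,\frac{\ell}{(c\lambda)^2}\ge\frac1{c\lambda}\min(1,\mu\ell n^{-\kappa}).
\end{equation}
If $\ell=\ell_0$, we may replace $\ell$ by $L$ on the right. Otherwise $n<2L$, and then $W(n)\ge1/(c\lambda)$. This follows from \eqref{eq:exp} when $\kappa\ge3$, and from \eqref{eq:tail} and $\mu=L^{\kappa-1}$ when $\kappa<3$. So in all cases $W(n)\ge(c\lambda)^{-1}\min(1,\mu Ln^{-\kappa})$. For $\kappa\ge3$ we combine this with \eqref{eq:exp}. For $\kappa<3$ we note that $e^{-n/L}\le c\min(1,\mu Ln^{-\kappa})$. This proves \eqref{eq:low}.
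\end{proof}

\subsection{Proof of Theorem \ref{thm:baxter}}\label{app:baxter}

Let $\BS D'$ be the inverse of $(C_{t,\tau})_{t,\tau\le T}$. Then $\Phi_{T,j}=-(D'_{T,T})^{-1}D'_{T,T-j}$ and $\|(D'_{T,T})^{-1}\|\le\Lambda$. So the first bound follows from Theorem \ref{thm:main}.

Let $G$ be the inverse of $(C_{T-j,T-i})_{1\le i,j\le d}$. Subtracting the normal equations of the two projections gives
\begin{equation}\label{eq:YW}
\Phi_{T,d,j}-\Phi_{T,j}=\sum_{i=1}^dr_iG_{i,j},\qquad r_i=\sum_{l>d}\Phi_{T,l}C_{T-l,T-i}.
\end{equation}
Here $\|r_i\|\le\cK d^{-\kappa}(d+1-i)^{1-\kappa}$ and $\|G_{i,j}\|\le\cK v(i-j)^{-\kappa}$. With $m_0=d+1-j$, splitting the sum at $m_0/2$ shows that $\sum_{m\ge1}m^{1-\kappa}v(m-m_0)^{-\kappa}\le cm_0^{1-\kappa}$. This gives the second bound.

For sharpness take $C_{t,t}=1$ and $C_{t,\tau}=-\eps|t-\tau|^{-\kappa}$, with $\eps$ so small that $\|\BS C-\BS I\|\le1/2$. By the Neumann series, the inverse of any section has diagonal entries in $[1,2]$ and off-diagonal entries at least $\eps|t-\tau|^{-\kappa}$. Thus $-\Phi_{T,l}\ge\eps l^{-\kappa}/2$, and all terms in \eqref{eq:YW} are positive. Keeping only $i=j$ and $d<l\le d+m_0$ gives $\Phi_{T,d,j}-\Phi_{T,j}\ge c^{-1}\eps^2d^{-\kappa}m_0^{1-\kappa}$. \qed

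\section{Proofs of results in Section \ref{sec:nonsum}}\label{app:nonsum}

\subsection{Proof of Theorem \ref{thm:crit}}\label{app:crit}

In this subsection $\cK$ may also depend on $\beta$ and on the auxiliary parameters chosen below, but never on $n$ or $p$. The \emph{value} of a triple is the expression minimised in \eqref{eq:V}.

\paragraph{Step 1: the function $V$.}
We have $V(0)=\lambda$. Using the constraint at $\xi=0$ we also get $V(\beta)\ge\lambda-K\Psi(\beta)$. Given an admissible triple, put
\[
u(\xi,\beta)=a+\int(k_++k_-)(y)\cos(\xi y)\cosh(\beta y)\,dy.
\]
Multiplying $k_\pm$ by $\cos(\xi y)$ preserves admissibility, so $u(\xi,\beta)\ge V(\beta)$ for all $\xi$. The function $u$ is harmonic and bounded on each strip $\beta_1\le\beta\le\beta_2$. By the minimum principle for such functions, $u(0,\beta)$ is at least the linear interpolant of $V(\beta_1)$ and $V(\beta_2)$. Hence $V$ is concave.

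Let $\eps=\min(K,(\Lambda-\lambda)/(2\pi))$. Since $\int w_-=\pi$, the triple with $k_+=0$, $k_-=-\eps w_-1_{[-A,A]}$ and $a=\lambda+\int|k_-|$ is admissible. Letting $A\to\infty$ gives
\[
V(\beta)\le\lambda-\eps\int w_-(y)(\cosh(\beta y)-1)\,dy,
\]
which tends to $-\infty$ as $\beta\to1/2$. So $V$ has a unique zero $\beta_*\in(0,1/2)$, is positive before it and is negative after it.

Finally, the triple with $k_\pm=-Kw_\pm1_{\{1/A\le|y|\le A\}}$ and $a=\lambda+\int(|k_+|+|k_-|)$ is admissible once $\Lambda$ is large. Thus $V(\beta)$ decreases to $\lambda-K\Psi(\beta)$ as $\Lambda\to\infty$. This gives the last assertion of the theorem.

\paragraph{Step 2: a change of time scale.}
Let $R$ be a large integer and $n>4R$. Put $\Omega=\{s\in\Z:|s|>R,\ |s-n|>R\}$, $Z=\log(n/(4R))$ and
\[
z(x)=\log\frac{|x|}{|x-n|},\qquad g(x)=|z'(x)|=\frac n{|x|\,|x-n|}.
\]
Write $z_s=z(s)$ and $g_s=g(s)$, and note that $z$ is bounded on $\Omega$. We call $\Omega\cap(0,n)$ and $\Omega\setminus(0,n)$ the two \emph{sheets}. For $s\ne u$ in $\Omega$,
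\begin{equation}\label{eq:mob}
\frac1{|s-u|}=\sqrt{g_sg_u}\,w_\pm(z_s-z_u),
\end{equation}
with $w_+$ if $s,u$ lie on the same sheet and $w_-$ otherwise. To see this, put $m_s=s/(s-n)$. Then $|m_s-m_u|/\sqrt{|m_sm_u|}$ equals both $|s-u|\sqrt{g_sg_u}$ and $1/w_\pm(z_s-z_u)$.

The map $z$ is a bijection from $(0,n)$ onto $\R$, and from $\R\setminus[0,n]$ onto $\R\setminus\{0\}$. For $s\in\Omega$ we have $g_s\le2/R$, and the image of $[s-\frac12,s+\frac12]$ has length $g_s(1+O(1/R))$. For each sheet these images have disjoint interiors and cover $[-Z,Z]\setminus\{0\}$. Hence, for each sheet and each bounded interval $I$,
\begin{equation}\label{eq:mass}
\sum_{s\text{ in the sheet},\ z_s\in I}g_s\le|I|+c(1+|I|)/R,
\end{equation}
and the sum is at least $|I|-c(1+|I|)/R$ if $I\subset[-Z,Z]$.

Below, $\chi_\sigma(y)=\sigma^{-1}(1-|y|/\sigma)_+$ is the triangular density. It satisfies $0\le\hat\chi_\sigma\le1$.

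\paragraph{Step 3: the upper bound.}
Fix $0<\beta<\beta_*$. We first show that, for a suitable $R$, every finitely supported unit vector $x$ on $\Omega$ satisfies
\begin{equation}\label{eq:Q}
Q:=\sum_{s,u}\langle x_s,C_{s,u}x_u\rangle\cosh(\beta(z_s-z_u))\ge V(\beta)/2.
\end{equation}
Let $a=\sum_s\langle x_s,C_{s,s}x_s\rangle\in[\lambda,\Lambda]$. Define the even signed measures
\[
\nu_\pm=\sum\langle x_s,C_{s,u}x_u\rangle\,\delta_{z_s-z_u},
\]
where the sum is over $s\ne u$ on the same sheet for $\nu_+$, and on different sheets for $\nu_-$. Apply Assumption \ref{ass}(i) to the vectors $(x_s\cos\xi z_s)$ and $(x_s\sin\xi z_s)$, and add. Repeat this after changing the sign of $x$ on one sheet. We obtain $a+\hat\nu_+\pm\hat\nu_-\in[\lambda,\Lambda]$. In particular $|\hat\nu_+|\le\Lambda-\lambda$, and Fourier inversion gives
\begin{equation}\label{eq:crude}
|\nu_+*\chi_\sigma|\le(\Lambda-\lambda)/\sigma.
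\end{equation}

Fix a small $\eps>0$ and an integer $N$, and let $\sigma_j=\eps2^{-j}$ for $1\le j\le N$. Choose $R$ so large that $\sum_ug_u\chi_{\sigma_j}(z_u-t)\le1+\eps$ for all $j$, all $t\in\R$ and each sheet. This is possible by \eqref{eq:mass}. We now use \eqref{eq:mob} and $2\|x_s\|\|x_u\|\sqrt{g_sg_u}\le\|x_s\|^2g_u+\|x_u\|^2g_s$ to get
\[
|\nu_\pm*\chi_{\sigma_j}(y)|\le(1+\eps)K\sup_{|y'-y|\le\sigma_j}w_\pm(y').
\]
We have $|(\log w_-)'|\le1/2$ and $|(\log w_+)'|\le1/2+1/|y|$. So the right side is at most $(1+c\eps)Kw_\pm(y)$, always for $w_-$, and for $w_+$ whenever $\sigma_j\le\eps|y|$. Indices with $\sigma_j>\eps|y|$ occur only for $|y|<1$, where $w_+(y)\ge1/(2|y|)$. By \eqref{eq:crude} they contribute at most
\[
\frac{2(\Lambda-\lambda)}{\eps|y|}\le\frac{4(\Lambda-\lambda)}{\eps}\,w_+(y)
\]
in total to $\sum_j|\nu_+*\chi_{\sigma_j}(y)|$. Take $N\ge4(\Lambda-\lambda)/(K\eps^2)$ and put $\chi=N^{-1}\sum_j\chi_{\sigma_j}$. Then $|\nu_\pm*\chi|\le(1+c_1\eps)Kw_\pm$ everywhere, with an absolute constant $c_1$.

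Let $k_\pm=\nu_\pm*\chi/(1+c_1\eps)$. The triple $(a,k_+,k_-)$ is admissible, because its symbols are convex combinations of $a$ and $a+\hat\nu_+\pm\hat\nu_-$. Its value is $a+\eta(Q-a)$, where
\[
\eta=(1+c_1\eps)^{-1}\int\chi(y)\cosh(\beta y)\,dy=1+O(\eps).
\]
Hence $Q\ge a+(V(\beta)-a)/\eta$. This gives \eqref{eq:Q} if $\eps$ is small in terms of $V(\beta)$ and $\Lambda$.

Since $Q=\langle x,e^{-\beta z}\BS C_{\Omega,\Omega}e^{\beta z}x\rangle$, it follows that $\|e^{-\beta z}\BS C_{\Omega,\Omega}^{-1}e^{\beta z}\|\le2/V(\beta)$. Let $U_0=[-R,R]$ and $U_n=[n-R,n+R]$. As $0<2\beta<1$,
\[
\|\BS C_{U_0,\Omega}e^{\beta z}\|^2\le\cK\sum_{s\in\Omega}|s|^{2\beta-2}|s-n|^{-2\beta}\le\cK n^{-2\beta}.
\]
By symmetry the same bound holds for $\|e^{-\beta z}\BS C_{\Omega,U_n}\|^2$. Also $\|\BS C_{U_0,U_n}\|\le\cK/n$. So \eqref{eq:schur} with $U=U_0\cup U_n$ gives $\|\BS S_{U_0,U_n}\|\le\cK n^{-2\beta}$. Finally $\BS D_{U_0,U_n}=-\BS S_{U_0,U_0}^{-1}\BS S_{U_0,U_n}\BS D_{U_n,U_n}$, and therefore $W(n)\le\cK n^{-2\beta}$.

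\paragraph{Step 4: a discrete symbol with a zero.}
Fix $\beta_*<\beta<1/2$ and an admissible triple with negative value. Mix it with a small multiple of the triple $((\lambda+\Lambda)/2,0,0)$. We may then assume that, for some $\eps\in(0,1)$, we have $|k_\pm|\le(1-\eps)Kw_\pm$, the symbols lie in $[\lambda+\eps,\Lambda-\eps]$, and the value is still negative.

For $h>0$ and $j\in\Z$ put $k_{\pm,j}=h\,(k_\pm*\chi_h)(jh)$. By Poisson summation,
\[
\sum_jk_{\pm,j}\cos(jh\xi)=\sum_{m\in\Z}(\hat k_\pm\hat\chi_h)(\xi+2\pi m/h),\qquad\sum_{m\in\Z}\hat\chi_h(\xi+2\pi m/h)=1.
\]
Hence the discrete symbols $a+\sum_j(k_{+,j}\pm k_{-,j})\cos(j\xi)$ lie in $[\lambda+\eps,\Lambda-\eps]$. For small $h$ we also have
\begin{equation}\label{eq:kj}
|k_{\pm,j}|\le(1-\eps/2)Kh\,w_\pm((|j|+1)h)\qquad\text{for all }j.
\end{equation}
For $k_+$ near the origin this holds because $k_+$ is bounded and $w_+(y)\to\infty$. In all other cases it follows from the uniform continuity of $\log w_\pm$.

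Let $t_j=a1_{\{j=0\}}+k_{+,j}+k_{-,j}$ and $P(\theta)=\sum_jt_je^{\theta j}$. As $h\to0$, $P(\beta h)$ tends to the value of the triple. Fix $h$ so small that \eqref{eq:kj} holds and $P(\beta h)<0<P(0)$. The function $P$ has finitely many critical values on $[0,\beta h]$. After changing $a$ by less than $\eps/2$, we may therefore assume that $P(\theta)=0$ and $P'(\theta)\ne0$ for some $\theta\in(0,\beta h)$.

Let $t_j=0$ for $|j|>A$, and let $T_N=(t_{i-j})_{1\le i,j\le N}$ with $N>2A$. We claim that
\begin{equation}\label{eq:corner}
\max_{i\le A,\ j>N-A}|(T_N^{-1})_{i,j}|\ge\cK^{-1}e^{-\theta N}.
\end{equation}
Put $y^\pm=(e^{\pm\theta j})_{j=1}^N$. Since $P(\pm\theta)=0$, we have $T_Ny^\pm=l^\pm+r^\pm$, where
\[
l_i^\pm=-\sum_{j\le0}t_{i-j}e^{\pm\theta j},\qquad r_i^\pm=-\sum_{j>N}t_{i-j}e^{\pm\theta j}.
\]
The vectors $l^\pm$ are supported on $i\le A$ and do not depend on $N$. The vectors $r^\pm$ are supported on $i>N-A$ and have norm at most $\cK e^{\theta N}$. By the symmetry of $T_N^{-1}$,
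\[
\langle l^-,T_N^{-1}r^+\rangle-\langle l^+,T_N^{-1}r^-\rangle=\langle l^-,y^+\rangle-\langle l^+,y^-\rangle=-2\sum_{m\ge1}m\,t_m\sinh(\theta m)=-P'(\theta).
\]
This proves \eqref{eq:corner}.

\paragraph{Step 5: the lower bound.}
Let $n$ be large and $J=\lfloor Z/h\rfloor$. For each sheet and each $-J\le i<J$, form the cell consisting of the points $s$ of the sheet with $ih\le z_s<(i+1)h$. By Step 2 we can fix $R$ so that every cell has $\sum g_s\ge(1-\eps/2)h$. To each cell attach the unit vector that is proportional to $\sqrt{g_s}$ on it.

Let $\BS J$ be indexed by the cells. Its entry for cells $i$ and $j$ is $a1_{\{i=j\}}+k_{+,i-j}$ if they lie on the same sheet, and $k_{-,i-j}$ otherwise. Taking sums and differences of the two sheets splits $\BS J$ into $T_{2J}$ and a second Toeplitz matrix. Both have spectrum in $[\lambda+\eps/2,\Lambda-\eps/2]$. Points $s,u$ in cells $i,j$ satisfy $|z_s-z_u|<(|i-j|+1)h$. So \eqref{eq:kj} and \eqref{eq:mob} show that the off-diagonal entries produced by Lemma \ref{lem:lump} are at most $K/|s-u|$ in absolute value.

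Let $(i,j)$ attain the maximum in \eqref{eq:corner}, where $N=2J$ and the cells are relabelled $1,\dots,N$. Add the two sets $\{0\}$ and $\{n\}$, with diagonal entries $(\lambda+\Lambda)/2$. Couple $\{0\}$ to both cells with index $i$, and $\{n\}$ to both cells with index $j$, each with strength $\delta/\sqrt2$. The cells with index $i$ lie within distance $\cK$ of $0$, and those with index $j$ within distance $\cK$ of $n$. Hence for a small $\delta\le\eps/2$, independent of $n$, Lemma \ref{lem:lump} yields an operator that satisfies Assumption \ref{ass}.

In \eqref{eq:schur} with $U=\{0,n\}$ we have $S_{0,n}=-\delta^2(T_{2J}^{-1})_{i,j}$ and $\det\BS S\le\Lambda^2$. Therefore
\[
|D_{0,n}|=\frac{|S_{0,n}|}{\det\BS S}\ge\cK^{-1}e^{-2J\theta}\ge\cK^{-1}n^{-2\beta}.
\]
Letting $\beta\to\beta_*$ here and in Step 3 completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:slow}}\label{app:slow}

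Truncating $\BS C$ to a band changes its spectrum, and hence changes $\rho$. The following version of the bound of \citet{DMS} keeps the exact value of $\rho$.

\begin{lemma}\label{lem:dms}
Suppose that $\BS C$ satisfies Assumption \ref{ass}(i), and that $U_0,\dots,U_m$ is a partition of $\Z$ with
$\sum_{|i-k|\ge2}\|\BS C_{[i,k]}\|\rho^{-|i-k|}\le\lambda\rho/16$. Then $\|\BS D_{[i,k]}\|\le4\lambda^{-1}\rho^{|i-k|}$ for all $i,k$.
\end{lemma}
\begin{proof}
Write $\BS C=a\BS I-w\BS A$ with $a=(\Lambda+\lambda)/2$ and $w=(\Lambda-\lambda)/2$, so that $\|\BS A\|\le1$. Let $\BS T$ be the block tridiagonal part of $\BS A$, and put
\[
\eta_i=\sum_{k:|i-k|\ge2}\|\BS A_{[i,k]}\|,\qquad\eps=\sum_{|i-k|\ge2}\|\BS A_{[i,k]}\|\rho^{-|i-k|}\le\frac{\lambda\rho}{16w}.
\]
Then $|\langle x,\BS Tx\rangle|\le\sum_i(1+\eta_i)\|x_{U_i}\|^2$. So the block tridiagonal operator with blocks
\[
\BS T'_{[i,k]}=(1+\eta_i)^{-1/2}(1+\eta_k)^{-1/2}\,\BS T_{[i,k]}
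\]
has norm at most one. Also $\|(\BS T-\BS T')_{[i,k]}\|\le(\eta_i+\eta_k)/2$ and $\sum_i\eta_i\le\eps$. Hence $\BS E=\BS A-\BS T'$ satisfies $\sum_{i,k}\|\BS E_{[i,k]}\|\rho^{-|i-k|}\le4\eps/\rho$.

Let $\BS G=(a\BS I-w\BS T')^{-1}$. In terms of the Chebyshev polynomials $\mathsf T_j$,
\[
\frac1{a-wx}=\frac1{\sqrt{\lambda\Lambda}}\Big(1+2\sum_{j\ge1}\rho^j\,\mathsf T_j(x)\Big),\qquad|x|\le1.
\]
We have $\|\mathsf T_j(\BS T')\|\le1$, and $\mathsf T_j(\BS T')_{[i,k]}=0$ for $j<|i-k|$. Therefore
\[
\|\BS G_{[i,k]}\|\le\frac{2\rho^{|i-k|}}{\sqrt{\lambda\Lambda}\,(1-\rho)}\le2\lambda^{-1}\rho^{|i-k|}.
\]
By the triangle inequality for $|i-k|$, the $j$th term of $\BS D=\sum_{j\ge0}(w\BS G\BS E)^j\BS G$ has $[i,k]$ block of norm at most $2\lambda^{-1}\rho^{|i-k|}(8w\eps/(\lambda\rho))^j$. The ratio is at most $1/2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slow}(i)]
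Put $q=1/(2\kappa-1)>1$, so that $\rho^{2J}=(q^J)^{-\alpha}$ for every $J$. Since $\cK^{-1}n^{-\kappa}\le W(n)\le1/\lambda$ by the two-point example of Appendix \ref{app:sum}, it suffices to consider large $n$.

\emph{Upper bound.} For $R'\ge2R\ge2$, summing the squared norms of the blocks gives
\begin{equation}\label{eq:HS}
\|\BS C_{\{|s|\le R\},\{|u|>R'\}}\|\le cK\big(R/(R')^{1/q}\big)^{1/2}.
\end{equation}
The same bound holds for balls centred at $n$. Let $R_j=\exp(A(2q^j-q^{j/2}))$ for $j\ge0$. For large $A$ we have $R_{j+1}\ge2R_j$, and
\[
\delta_j:=\big(R_j/R_{j+1}^{1/q}\big)^{1/2}=\exp\big(-\tfrac A2(1-q^{-1/2})\,q^{j/2}\big).
\]
Let $J$ be the largest integer with $R_{J+1}\le n/2$. Put $U_0=\{|s|\le R_0\}$ and $U_j=\{R_{j-1}<|s|\le R_j\}$ for $1\le j\le J$. Put $U_{2J+2-j}=n+U_j$ for $0\le j\le J$, and let $U_{J+1}$ be the rest of $\Z$.

By \eqref{eq:HS}, $\|\BS C_{[i,k]}\|\le cK\delta_{k-2}$ when $i+2\le k\le J+1$, and the mirror image of this bound holds around $n$. When $i\le J$ and $k\ge J+2$, \eqref{eq:HS} gives $\|\BS C_{[i,k]}\|\le cK\delta_J$. So the sum in Lemma \ref{lem:dms} is at most
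\[
cK\sum_{j\ge0}(j+1)^2\rho^{-2j-2}\delta_j.
\]
This does not depend on $n$, and it tends to zero as $A\to\infty$. Fix $A$ so that the lemma applies. Then $\|D_{0,n}\|\le4\lambda^{-1}\rho^{2J+2}$. Since $n/2<R_{J+2}\le\exp(2Aq^{J+2})$, we have $q^J\ge\cK^{-1}\log n$, and the upper bound follows.

\emph{Lower bound.} Let $a=(\Lambda+\lambda)/2$ and $b=(\Lambda-\lambda)/4$, so that $a/b=\rho+1/\rho$. A tridiagonal matrix with diagonal $a$ and off-diagonal entries in $[-b,0]$ has spectrum in $[\lambda,\Lambda]$. We apply Lemma \ref{lem:lump} to such a matrix, taking the $f_i$ to be normalised indicators of consecutive intervals. For adjacent intervals of lengths $m\le m'$, Assumption \ref{ass}(ii) permits any coupling of size at most
\begin{equation}\label{eq:allowed}
\tfrac K2\big(m/(m')^{1/q}\big)^{1/2}\le K\sqrt{mm'}\,(2m')^{-\kappa}.
\end{equation}
Let $m_0=1$ and $m_j=\lceil\Gamma e^{q^j}\rceil$ for $j\ge1$, where $\Gamma\geq1$. Then $m_j/m_{j+1}^{1/q}\ge\Gamma^{1-1/q}/2$ for $j\ge1$. Fix $\Gamma$ so that \eqref{eq:allowed} permits the coupling $b$ between these lengths.

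Let $J$ be the largest integer with $m_0+\dots+m_J\le n/3$. Cut $\{0,\dots,n\}$ into $2J+3$ intervals of lengths $m_0,\dots,m_J,m_*,m_J,\dots,m_0$. The $m_j$ grow at least geometrically, so $m_J\le m_*\le n\le\cK m_{J+1}$. By \eqref{eq:allowed}, the first link, the last link and the two links of the middle interval can be given a strength $b_0\in(0,b]$ that does not depend on $n$. Give all other links strength $b$, and call the resulting tridiagonal matrix $\BS J$. The corner entry of its inverse is
\[
D_{0,n}=b_0^4\,b^{2J-2}/\det\BS J.
\]
Cutting the four weak links leaves five diagonal blocks. A block of size $k$ has determinant
\[
b^k\,\frac{\rho^{-k-1}-\rho^{k+1}}{\rho^{-1}-\rho}\le\frac{(b/\rho)^k}{1-\rho^2}.
\]
By Fischer's inequality, the determinant of a positive definite matrix is at most the product of the determinants of its diagonal blocks. Hence $D_{0,n}\ge\cK^{-1}\rho^{2J}$. Since $q^J\le\log n$, the lower bound follows.
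\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slow}(ii)]
Put $E=\frac12(\lambda^{-1/2}-\Lambda^{-1/2})^2$. On $[\lambda,\Lambda]$ the function $1/x+x/(\lambda\Lambda)$ takes values in an interval of length $2E$. So $\BS D+\BS C/(\lambda\Lambda)$ is within $E$ of a multiple of $\BS I$. Hence $\|D_{0,n}+C_{0,n}/(\lambda\Lambda)\|\le E$, which gives the upper bound.

For the lower bound let $g=\sqrt{\lambda\Lambda}$ and $b^2=g(\lambda+\Lambda-2g)/2$ with $b>0$, and put
\[
\BS J=\begin{pmatrix}g&b&0\\ b&\lambda+\Lambda-g&b\\ 0&b&g\end{pmatrix}.
\]
Its eigenvalues are $\lambda$, $g$ and $\Lambda$, and $(\BS J^{-1})_{1,3}=b^2/(g\lambda\Lambda)=E$. Apply Lemma \ref{lem:lump} with $f_1$ and $f_3$ the unit vectors at $0$ and $n$. Take $f_2(s)=(sH)^{-1/2}$ for $2n\le s\le N$, where $H=\sum_{s=2n}^N1/s$. For $N$ large enough we have $H\ge b^2/K^2$. Then $bf_2(s)\le Ks^{-1/2}\le K|s-u|^{-\kappa}$ for $u\in\{0,n\}$. So Assumption \ref{ass} holds and $D_{0,n}=E$.
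\end{proof}

\end{document}
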